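# Simultaneous confidence sets for classical scaling: sharp tail conditions and the exact second-order error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwanath and Arias-Castro proved a Gumbel limit for the largest standardized error of classical multidimensional scaling under sub-exponential noise. We show that, for i.i.d. noise of finite variance, this limit holds if and only if $P(|\varepsilon|>x)=o(x^{-4}\log^2x)$. The data-driven version of the statistic needs only $2+\delta$ moments, even under heteroscedasticity. With sixteen moments and Cramér's condition, a closed-form threshold gives simultaneous confidence ellipsoids with coverage error $O(\log^3n/n)$. We compute the leading term, which shows that this rate is exact. The best previous guarantee was $O(\log^5n/\sqrt n)$, by the bootstrap.

## 1. Setting and results

We observe a symmetric matrix $D$ with zero diagonal and entries $D_{ij}=|x_i-x_j|^2+\varepsilon_{ij}$. The points $x_i\in\mathbb R^p$ are deterministic, $p$ is fixed, and $X$ has rows $x_i^\top$. Put
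$$S=X^\top X/n,\qquad H=I-\mathbf 1\mathbf 1^\top/n,\qquad w_{ij}=-\varepsilon_{ij}/2,\qquad W=(w_{ij}).$$
We use the following assumptions, with a constant $\kappa>1$.

* **(A)** $\sum_i x_i=0$, $|x_i|\le\kappa$ and $S\succeq\kappa^{-1}I$. The $\varepsilon_{ij}$, $i<j$, are independent and centered, and $n^{-1}\sum_kE\varepsilon_{ik}^2\,x_kx_k^\top\succeq\kappa^{-1}I$ for all $i$.
* **(M$_q$)** $E|\varepsilon_{ij}|^q\le\kappa$ for all $i,j$.
* **(C)** For each $i$, the set $J_i=\{k:\sup_{|u|\ge1}|Ee^{\mathrm iu\varepsilon_{ik}}|\le1-\kappa^{-1}\}$ satisfies $n^{-1}\sum_{k\in J_i}x_kx_k^\top\succeq\kappa^{-1}I$.

The Cramér condition (C) is used only in Theorem 4(b). It follows from (A), with a larger $\kappa$, when $\varepsilon_{ij}=s_{ij}\xi_{ij}$ with bounded scales $s_{ij}$ and i.i.d. $\xi_{ij}$ having a fixed density and finite variance. This covers additive and multiplicative noise.

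Classical scaling returns $\hat X=\hat U\hat\Lambda^{1/2}$, formed from the top $p$ eigenpairs of
$$B=-\tfrac12HDH=XX^\top+HWH,$$
with negative eigenvalues replaced by zero. Let $U=X(nS)^{-1/2}$, and let the orthogonal matrix $\hat P$ minimize $\|\hat U\hat P-U\|_F$. With $\hat S=\hat X^\top\hat X/n$ and $r_{ik}=-\frac12(D_{ik}-|\hat x_i-\hat x_k|^2)$, define
$$\Sigma_i=\frac1n\sum_kEw_{ik}^2\,x_kx_k^\top,\qquad \Omega_i=S^{-1}\Sigma_iS^{-1},\qquad \hat\Omega_i=\hat S^{-1}\Big(\frac1n\sum_kr_{ik}^2\hat x_k\hat x_k^\top\Big)\hat S^{-1}.$$
The oracle and plug-in statistics of [VA] are
$$T=\max_i\sqrt n\,|\Omega_i^{-1/2}(\hat P^\top\hat x_i-x_i)|,\qquad \hat T=\max_i\sqrt n\,|\hat\Omega_i^{-1/2}(\hat x_i-\hat Px_i)|.$$
We set $\hat T=\infty$ if an inverse does not exist. The event $\{\hat T\le t\}$ says that the data-driven ellipsoids $\{y:\sqrt n|\hat\Omega_i^{-1/2}(\hat x_i-y)|\le t\}$ cover all the aligned points $\hat Px_i$.

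### Previous results

Let $b_n^2=2\log n+(p-2)\log\log n-2\log\Gamma(p/2)$. Under (A) and uniformly sub-exponential noise, the main theorem of Vishwanath and Arias-Castro [VA] bounds the Kolmogorov distance from $b_n(T-b_n)$ to the Gumbel law by
$$O\Big(\frac{\log\log n}{\log n}+\frac{\log^3n}{\sqrt n}\Big).$$
The second term comes from an intermediate Poisson approximation. They obtain the same bound for $\hat T$, and coverage error $O(\log^5n/\sqrt n)$ for bootstrap ellipsoids. They remark, without proof, that four moments should suffice. To my knowledge these are the best results for this problem.

Earlier work gave central limit theorems for a fixed point [LTCP] and uniform error bounds under more than four moments [VA2]. In related matrix models, [CC] proves a Gumbel limit for the largest row error, mainly under Gaussian noise. An Edgeworth expansion for one eigenvector entry is in [XZ], and an exact tail condition for a different singular-vector error functional is in [Vi].

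For a single sum of independent vectors, [FLS] obtains moderate deviations on ellipsoids at rates faster than $n^{-1/2}$, and [JSW, JLWZ, LSSX] treat self-normalized sums under weak moments. I borrow two ideas from that literature: symmetry cancels the first Edgeworth term, and self-normalization limits the effect of large summands.

### New results

Let $F$ be the distribution function of the norm of an $N(0,I_p)$ vector, and put
$$\rho(T)=\sup_t|P(T\le t)-F(t)^n|.$$
Thus $\rho(\hat T)$ bounds the coverage error at the Šidák threshold $t=F^{-1}((1-\alpha)^{1/n})$, uniformly in $\alpha$. Except in Theorem 3, constants depend only on $p,q,\kappa$.

**Theorem 1 (heavy tails).** Assume (A) and (M$_q$) with $2<q\le3$, and let $\beta=(q-2)/(2q+2)$. Then
$$\rho(\hat T)\le Cn^{-\beta/3},\qquad \rho(T)\le Cn^{-\beta/3}+P\Big(\max_{i<j}|\varepsilon_{ij}|>c\sqrt{n\log n}\Big).$$

Assumption (M$_2$) would not suffice. Unit-variance entries that are nonzero with probability $n^{-3}$ give $\hat\Omega_i=0$ with probability tending to one.

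**Corollary 2 (exact Gumbel rate).** Assume (A) and (M$_4$). The Kolmogorov distance from $b_n(T-b_n)$ to the Gumbel law equals
$$\frac{(p-2)^2}{4e}\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big).$$
For $p=2$ it is asymptotic to $(4\log n)^{-1}\max_xx^2e^{-x-e^{-x}}$. The same holds for $\hat T$ under (A) and (M$_q$) for any $q>2$.

**Theorem 3 (necessary and sufficient condition).** Assume (A), and let the $\varepsilon_{ij}$ be copies of a fixed variable $\varepsilon$ of finite variance. Then $b_n(T-b_n)$ converges to the Gumbel law if and only if
$$x^4P(|\varepsilon|>x)/\log^2x\to0\qquad(x\to\infty).$$
If this ratio tends to infinity, then $P(T>2\sqrt{\log n})\to1$.

For Student noise with three degrees of freedom, the ellipsoids built from the true covariances therefore have coverage tending to zero. The plug-in ellipsoids have asymptotically exact coverage.

For the last result, let $\theta_{ik}=\Sigma_i^{-1/2}x_k$ and define
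$$\psi_i(u)=\frac1n\sum_kEw_{ik}^3\,(u^\top\theta_{ik})^3,\qquad \gamma_i=\int_{\mathbb S^{p-1}}\psi_i(u)^2\,du,\qquad \bar\gamma=\frac1n\sum_i\gamma_i,$$
where $du$ is the uniform probability measure.

**Theorem 4 (second-order accuracy).** Assume (A) and (M$_{16}$).

(a) $\rho(T)+\rho(\hat T)\le C\log^{3/2}n/\sqrt n$.

(b) If (C) also holds, then uniformly in $t>0$,
$$P(T\le t)=F(t)^n\Big\{1+\frac{\bar\gamma}9\,\frac{\log^3n}n\,\log\big(F(t)^n\big)\Big\}+O\Big(\frac{\log^{5/2}n}n\Big).$$
The same holds for $\hat T$ with $4\bar\gamma/9$ in place of $\bar\gamma/9$. In particular, up to $O(\log^{5/2}n/n)$,
$$\rho(T)=\frac{\bar\gamma}{9e}\frac{\log^3n}n,\qquad \rho(\hat T)=\frac{4\bar\gamma}{9e}\frac{\log^3n}n.$$

Here $\bar\gamma\le C$, and $\bar\gamma$ can be bounded away from zero. For example, take $p=1$ and centered exponential noise, with one third of the points at $2$ and the rest at $-1$. So the rate in (b) is attained. I do not claim that the exponent $\beta/3$, the number sixteen, or the rate in (a) is optimal.

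## 2. Preliminaries

Throughout, $n$ is large, $\ell=\log n$, $h=\sqrt{\ell/n}$, and matrix norms are operator norms. Besides the inequalities of Weyl, Hoeffding, Bernstein and Rosenthal, we use four published results.

* **Fuk–Nagaev** [Na, Cor. 1.8]. For independent centered $\xi_k$ and $r\ge2$,
$$P\Big(\Big|\sum\xi_k\Big|>x\Big)\le C_rx^{-r}\sum E|\xi_k|^r+2\exp\Big(-c_rx^2\Big/\sum E\xi_k^2\Big).$$
* **Bandeira–van Handel** [BvH, Rem. 3.13]. Let a symmetric $n\times n$ matrix have independent centered entries bounded by $b$, with row sums of variances at most $\sigma^2$. Its norm exceeds $4\sigma+x$ with probability at most $ne^{-cx^2/b^2}$.
* **Zaitsev** [Za]. Let $Y$ be a sum of independent centered vectors in $\mathbb R^p$ bounded by $b$, and let $Y'$ be centered Gaussian with the same covariance. For a Borel set $A$ with $\delta$-neighborhood $A^\delta$, we have $P(Y\in A)\le P(Y'\in A^\delta)+Ce^{-c\delta/b}$. The same holds with $Y,Y'$ exchanged.
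* **Finner** [Fi]. If events $A_k$ are determined by independent variables, each affecting at most two of the events, then $P(\bigcap A_k)\le\prod P(A_k)^{1/2}$.

Write $\bar F=1-F$ and $\lambda=\lambda(t)=n\bar F(t)$. For large $t$ and $|\delta|\le1/t$,
$$\bar F(t)=\frac{(t^2/2)^{p/2-1}e^{-t^2/2}}{\Gamma(p/2)}\big(1+O(t^{-2})\big),\qquad \bar F(t+\delta)=\bar F(t)\big(1+O(t|\delta|)\big).\tag{1}$$
Call $\{t:1/n\le\lambda(t)\le\ell\}$ the *window*. At its endpoints $F^n$ is within $1/n$ of $0$ and $1$. By monotonicity, it suffices to prove Theorems 1 and 4 in the window.

There $(2-o(1))\ell\le t^2\le(4+o(1))\ell$, and $F(t+\delta)^n=F(t)^n+O(\sqrt\ell|\delta|)$. Our estimates use only $1/(2n)\le\lambda\le2\ell$, so they also hold after shifting $t$ by $o(\ell^{-1/2})$.

### 2.1 A deterministic expansion

Put $\tilde X=\hat X\hat P$ and $Z=\tilde X-X$, with rows $\tilde x_i^\top$ and $z_i^\top$. Let $\tilde S=\tilde X^\top\tilde X/n$ and $\tilde\Sigma_i=n^{-1}\sum_kr_{ik}^2\tilde x_k\tilde x_k^\top$. Then $T$ and $\hat T$ are the maxima of
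$$T_i=\sqrt n|\Sigma_i^{-1/2}Sz_i|,\qquad \hat T_i=\sqrt n|\tilde\Sigma_i^{-1/2}\tilde Sz_i|,$$
and
$$r_{ik}=w_{ik}+(x_i-x_k)^\top(z_i-z_k)+\tfrac12|z_i-z_k|^2.\tag{2}$$
Let $X_+=[X\ \ \mathbf 1]$, with rows $x_i^{+\top}$, and put
$$G(W)=\big[X_+^\top WX_+/n\ \ \ X_+^\top W^2X_+/n^2\big],\qquad g=1+\|G(W)\|.$$
Note that $\|WX_+\|\le n\sqrt g$.

**Lemma 5.** Suppose $\|W\|\le n/(4\kappa)$ and $g\le\sqrt n$. Put $\eta=\sqrt g\|W\|/n+g/\sqrt n$. There is a $(p+1)\times p$ matrix $K$ such that:

(a) $nZ\tilde S=W\tilde X-X_+K$;

(b) $\|Z\|^2+\|K\|+n\|\tilde S-S\|\le Cg$;

(c) $Z=WX(nS)^{-1}+O(\eta)$;

(d) $K=\mathcal L(G(W))+O(\sqrt g\,\eta)$, where the linear map $\mathcal L$ depends only on $S$ and has norm at most $C$.

*Proof.* By Weyl's inequality, the top $p$ eigenvalues of $B$ lie in $[cn,Cn]$, and the others have modulus at most $\|W\|$. With $\tilde U=\hat U\hat P$ we have
$$H\tilde U=\tilde U,\qquad B\tilde U=n\tilde U\tilde S,\qquad \tilde X=\sqrt n\,\tilde U\tilde S^{1/2}.$$
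Hence $B\tilde X=n\tilde X\tilde S$. This is (a), with $K$ obtained by stacking $Z^\top\tilde X$ on $\mathbf 1^\top W\tilde X/n$.

Let $\Pi=I-\tilde U\tilde U^\top$. From $BU=nUS+HWU$ we get $n\Pi US=B\Pi U-\Pi HWU$. Thus $\|\Pi U\|\le C\|WU\|/n\le C\sqrt{g/n}$.

The choice of $\hat P$ makes $U^\top\tilde U$ symmetric positive semidefinite, with square $I-U^\top\Pi U$. So $J=I-U^\top\tilde U$ and $N=\tilde U-U$ satisfy $N^\top N=2J=O(g/n)$.

Multiplying $B\tilde U=n\tilde U\tilde S$ by $U^\top$ gives the first identity below. The other two follow from the definitions.
$$\begin{aligned}
n(\tilde S-S)&=U^\top WU+U^\top WN+nJ\tilde S-nSJ,\\
Z&=\sqrt n\,NS^{1/2}+\sqrt n\,\tilde U(\tilde S^{1/2}-S^{1/2}),\\
Z^\top\tilde X&=n(\tilde S^{1/2}-S^{1/2})\tilde S^{1/2}+nS^{1/2}J\tilde S^{1/2}.
\end{aligned}\tag{3}$$
These identities and $\mathbf 1^\top W\tilde X=\mathbf 1^\top WX+\mathbf 1^\top WZ$ give (b). Substituting (b) into $Z=(WX+WZ-X_+K)(n\tilde S)^{-1}$ gives (c).

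By (c) and (3), $\sqrt nN=n^{-1}WXS^{-3/2}+O(\eta)$. Consequently $nJ$, $U^\top WN$ and $\mathbf 1^\top WZ/n$ are linear in $G(W)$ up to $O(\sqrt g\eta)$. In the first and third lines of (3), linearize the square root at $S$ and replace the remaining factors $\tilde S$ by $S$. This costs $O(g^2/n)=O(\eta)$ and proves (d). ∎

Let $W_i$ be $W$ with row and column $i$ set to zero, and let $y_{ik}^\top$ be row $k$ of $W_iX(nS)^{-1}$. For $k\ne i$,
$$(nS)^{-1}X^\top We_k=y_{ik}+w_{ik}(nS)^{-1}x_i.\tag{4}$$

### 2.2 Decoupling the rows of a symmetric array

**Lemma 6.** Let $(\zeta_{ij})$ be symmetric, with zero diagonal and independent entries above it. Let $L_i$ be a function of row $i$, and let $L_i^j$ be its value with $\zeta_{ij}$ replaced by $0$. Suppose that always $|L_i-L_i^j|\le d(\zeta_{ij})$, where $d$ takes values in $[\delta_0,\delta_1]$. Fix $t$, and suppose that for all $i\ne j$,
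$$P(|L_i^j-t|\le\delta)\le A\delta\quad(\delta_0\le\delta\le\delta_1),\qquad P(L_i>t+5\delta_1)\ge\pi_0.$$
Put $b=A^2e^{-(n-2)\pi_0/2}\max_{i<j}E\,d(\zeta_{ij})^2$. Then each event
$$\mathcal B_{ij}=\Big\{|L_i^j-t|\le d(\zeta_{ij}),\ \ |L_j^i-t|\le d(\zeta_{ij}),\ \ \max_{k\ne i,j}L_k\le t+\delta_1\Big\}$$
has probability at most $b$, and
$$\Big|P(\max_iL_i\le t)-\prod_iP(L_i\le t)\Big|\le n^2b.$$

*Proof.* Let $L_k^{ij}$ be $L_k$ with both $\zeta_{ki}$ and $\zeta_{kj}$ replaced by $0$. The last condition in $\mathcal B_{ij}$ implies the event $\mathcal E=\{\max_{k\ne i,j}L_k^{ij}\le t+3\delta_1\}$. Since $P(L_k^{ij}\le t+3\delta_1)\le1-\pi_0$, Finner's inequality gives $P(\mathcal E)\le e^{-(n-2)\pi_0/2}$. The four objects $\zeta_{ij},L_i^j,L_j^i,\mathcal E$ are independent. Conditioning on $\zeta_{ij}$ proves the first claim.

Now go through the pairs $i<j$, replacing $\zeta=\zeta_{ij}$ in row $j$ only by an independent copy $\zeta'$. At the end the rows are independent. At every stage each row has its original law and each variable occurs in at most two rows, so the preceding paragraph still applies.

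At one step, regard $1\{L_i\le t\}$ and $1\{L_j\le t\}$ as functions $f_1,f_2$ of the shared entry. The change in $P(\max_kL_k\le t)$ has modulus
$$\tfrac12\Big|E\Big[(f_1(\zeta)-f_1(\zeta'))(f_2(\zeta)-f_2(\zeta'))\prod_{k\ne i,j}1\{L_k\le t\}\Big]\Big|.$$
The integrand vanishes unless $\mathcal E$ holds and both $L_i^j$ and $L_j^i$ are within $\max(d(\zeta),d(\zeta'))$ of $t$. This has probability at most $2b$. Summing over pairs proves the second claim. ∎

## 3. Proof of Theorem 1

Put $\tau=n^{1/2-\beta}$, $\delta=n^{-\beta/2}$ and $\eta_0=n^{-3\beta/4}$. Then $\tau^{-q}=n^{-1-\beta}$ and $\beta\le1/8$.

Generate $w_{ij}$ from three independent variables:

* an indicator with the law of $1\{|w_{ij}|>\tau\}$;
* a variable $\zeta_{ij}$ with the law of $w_{ij}$ given $|w_{ij}|\le\tau$;
* a variable with the law of $w_{ij}$ given $|w_{ij}|>\tau$.

The indicator selects which value is used. Thus the sets $N_i=\{k:|w_{ik}|>\tau\}$ are independent of $(\zeta_{ij})$. By (M$_q$),
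$$P(k\in N_i)\le Cn^{-1-\beta},\qquad |E\zeta_{ik}|\le Cn^{-1/2-2\beta},\qquad |E\zeta_{ik}^2-Ew_{ik}^2|\le Cn^{-3\beta}.$$

**Step 1: the truncated linear statistic.** Let $Y_i=n^{-1/2}\sum_k\zeta_{ik}\theta_{ik}$ and $L_i=|Y_i|$. The summands are $O(n^{-\beta})$, the mean is $O(n^{-2\beta})$, and the covariance is $I+O(n^{-3\beta})$. Zaitsev's theorem and (1) give
$$P(L_i>t)=\bar F(t)\big(1+O(\sqrt\ell\,\delta)\big),\qquad \sqrt\ell\le t\le3\sqrt\ell.\tag{5}$$
Lemma 6 therefore applies with $d\equiv\delta$, $A=C\ell^{3/2}/n$ and $\pi_0=0$. In the window it yields
$$P(\max_iL_i\le t)=F(t)^n+O(\ell^{3/2}\delta).\tag{6}$$

**Step 2: a good event.** With probability $1-O(\ell^C\delta)$, the following hold for all $i$.

(i) $\|W\|\le n^{1-\beta}$ and $g\le n^{\beta/2}$.

(ii) $|N_i|\le k_0:=\lceil2/\beta\rceil$ and $L_i\le3\sqrt\ell$. If $N_i\neq\emptyset$, then $L_i\le t_*:=\sqrt{(2-\beta)\ell}$.

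(iii) $\sum_k\zeta_{ik}^2\le Cn$ and $n^{-1}\sum_k\zeta_{ik}^2x_kx_k^\top=\Sigma_i+O(\eta_0)$.

(iv) $|\sum_{k\notin N_i}\zeta_{ik}y_{ik}|\le C\tau\sqrt\ell\,(\sum_k|y_{ik}|^2)^{1/2}$.

For (i), all entries are at most $\tau^2$ in modulus with probability $1-O(n^{-2\beta})$. Centering the entries truncated at $\tau^2$ changes the norm by $O(n/\tau^2)$. So Bandeira–van Handel gives $\|W\|\le C\tau^2\sqrt\ell$. The bound on $g$ is Markov's inequality, since $Eg\le C$.

For (ii), use $P(|N_i|\ge k_0)\le(Cn^{-\beta})^{k_0}$ and (5). By independence,
$$\sum_iP(N_i\ne\emptyset,\ L_i>t_*)\le Cn^{1-\beta}\bar F(t_*)=O(\ell^C\delta).$$
Item (iii) is Bernstein's inequality. Item (iv) is Hoeffding's inequality, conditionally on $W_i$ and $N_i$, together with the bound on $E\zeta_{ik}$.

**Step 3: comparison on the good event.** Lemma 5 applies with $\eta\le2\eta_0$. By (i) and (ii), the rows of $WX$ are $O(n^{1-\beta})$. Lemma 5(c) gives $\max_k|z_k|\le C\eta_0$, and then (2) gives $r_{ik}=w_{ik}+O(\eta_0)$.

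By (4), $\sum_k|y_{ik}|^2\le Cn^{\beta/2}$. Combining Lemma 5(c), (4), (iii), (iv) and Cauchy–Schwarz,
$$\Big|\sum_{k\notin N_i}\zeta_{ik}z_k\Big|\le C\big(\tau\sqrt\ell\,n^{\beta/4}+1+\sqrt n\,\eta_0\big)\le C\sqrt{n\ell}\,\eta_0.$$
Put $v_{ik}=n^{-1/2}r_{ik}\tilde x_k$. Lemma 5(a) and (iii) now give
$$\sqrt n\,\tilde Sz_i=\Sigma_i^{1/2}Y_i+O(\sqrt\ell\,\eta_0)+\sum_{k\in N_i}v_{ik},\qquad \tilde\Sigma_i=\Sigma_i+O(\eta_0)+\sum_{k\in N_i}v_{ik}v_{ik}^\top.$$
Also $S\tilde S^{-1}=I+O(g/n)$. If $N_i=\emptyset$, both $T_i$ and $\hat T_i$ therefore equal $L_i+O(\delta)$.

Suppose $N_i\ne\emptyset$. We have $\tilde\Sigma_i\succeq(1-C\eta_0)\Sigma_i$, and $\tilde\Sigma_i\succeq v_{ik}v_{ik}^\top$ implies $|\tilde\Sigma_i^{-1/2}v_{ik}|\le1$. Hence
$$\hat T_i\le t_*+k_0+1,$$
which lies below the window. If $\max|\varepsilon_{ij}|\le c\sqrt{n\ell}$, then also $T_i\le t_*+Ck_0c\sqrt\ell+1$. For small $c$ this too lies below the window.

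Thus, for $t$ in the window and on the good event,
$$\{\max_iL_i\le t-C\delta\}\subseteq\{\hat T\le t\}\subseteq\{\max_iL_i\le t+C\delta\}.$$
The same holds for $T$ when $\max|\varepsilon_{ij}|\le c\sqrt{n\ell}$. The theorem follows from (6). ∎

## 4. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** Under (M$_4$), Markov's inequality gives $P(\max|\varepsilon_{ij}|>c\sqrt{n\ell})\le C\ell^{-2}$. By Theorem 1, in both cases we may replace the distribution function by $F^n=e^{-\lambda}+O(1/n)$, at a cost of $O(\ell^{-2})$.

For $|x|\le2\log\ell$, (1) gives $\lambda(b_n+x/b_n)=e^{-x}(1+\epsilon_x)$, where
$$\epsilon_x=\frac{(p-2)^2\log\ell}{4\ell}+O\Big(\frac{1+x^2}\ell\Big).$$
For $p=2$, exactly $\epsilon_x=e^{-x^2/(4\ell)}-1$. Now
$$e^{-\lambda}-e^{-e^{-x}}=-\epsilon_xe^{-x-e^{-x}}+O(\epsilon_x^2),\qquad \max_xe^{-x-e^{-x}}=1/e.$$
By monotonicity, the range $|x|>2\log\ell$ contributes $O(\ell^{-2})$. ∎

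**Proof of Theorem 3.** The tail condition implies $E|\varepsilon|^3<\infty$ and $n^2P(|\varepsilon|>c\sqrt{n\ell})\to0$. Sufficiency follows from Theorem 1 and the calculation just made.

For necessity, suppose $T\le2\sqrt\ell$. Then $\max|z_i|\le Ch$ and $\|Z\|_F\le C\sqrt\ell$. The eigenvector equation gives
$$HW\tilde X=(\tilde X\tilde X^\top-XX^\top)\tilde X.$$
Hence any two rows of $W\tilde X$ differ by $O(\sqrt{n\ell})$.

Let $\mathcal A_{ik}$ be the event that $\sum_{l\ne k}w_{il}^2\le nE\varepsilon^2$ and $|\sum_{l\ne k}w_{il}x_l|\le\sqrt{n\ell}$. It is independent of $w_{ik}$. By the law of large numbers and Chebyshev's inequality, its probability is $1-o(1)$ uniformly. On $\mathcal A_{ik}\cap\{T\le2\sqrt\ell\}$, Cauchy–Schwarz shows that row $i$ of $W\tilde X$ is $w_{ik}\tilde x_k^\top+O(\sqrt{n\ell})$. Taking $i=k=1$ shows that row $1$ is $O(\sqrt{n\ell})$.

By (A), the set $\mathcal I=\{k:|x_k|^2\ge1/(2\kappa)\}$ has at least $cn$ elements. Let $\Xi$ count the pairs $i<k$ in $\mathcal I$ for which $\mathcal A_{ik}$ holds and $|w_{ik}|>A\sqrt{n\ell}$. For a large constant $A$, the preceding bounds show that
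$$\mathcal A_{11}\cap\{\Xi>0\}\subseteq\{T>2\sqrt\ell\}.$$
Put $\nu_n=\binom{|\mathcal I|}2P(|\varepsilon|>2A\sqrt{n\ell})$. Then $E\Xi\ge(1-o(1))\nu_n$. Dropping the events $\mathcal A_{ik}$ gives $E\Xi^2\le\nu_n+\nu_n^2$. By the second-moment inequality,
$$P(T>2\sqrt\ell)\ge\frac{\nu_n}{1+\nu_n}-o(1).$$
A Gumbel limit forces the left side, and hence $\nu_n$, to tend to zero. By monotonicity of the tail, this is the stated condition. If the ratio in the theorem tends to infinity, then so does $\nu_n$. ∎

## 5. Proof of Theorem 4

Assume (A) and (M$_{16}$). We take $s=0$ when treating $T$ and $s=1$ when treating $\hat T$. Put
$$a_i=We_i,\qquad M_i=n^{-1}\sum_kw_{ik}^2\theta_{ik}\theta_{ik}^\top-I.$$
Fuk–Nagaev with $r=8$ and $r=4$ gives, with probability $1-O(n^{-3})$,
$$\|M_i\|\le Ch,\qquad \big||a_i|^2-E|a_i|^2\big|\le Cnh,\qquad \sum_kw_{ik}^4\le Cn.\tag{7}$$
Let $\xi_k$ be distinct above-diagonal entries of $W$, let the vector $b$ be independent of them, and let $B_0$ be deterministic. Fuk–Nagaev with $r=16$ shows that, outside an event of probability $O(n^{-3})$,
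$$|b|\le B_0\ \text{ and }\ |b|_\infty\le CB_0n^{-1/4}\quad\Longrightarrow\quad\Big|\sum b_k\xi_k\Big|\le CB_0\sqrt\ell.\tag{8}$$

### 5.1 The tail of one row

Call vectors $(\theta'_1,\dots,\theta'_n,\mu)$ *admissible for row $i$* if, for a fixed large constant $C_0$,
$$\max_k|\theta_k'-\theta_{ik}|\le C_0h,\qquad|\mu|\le C_0h,\qquad\Big\|\frac1n\sum_kEw_{ik}^2\,\theta_k'\theta_k'^\top-I\Big\|\le\frac{C_0\ell}n.$$
Define
$$R_i(\theta',\mu)=\Big|(I+sM_i)^{-1/2}\Big(n^{-1/2}\sum_kw_{ik}\theta_k'+\mu\Big)\Big|,$$
with value $\infty$ if the matrix is singular. Write $R_i^0$ for the case $\theta_k'=\theta_{ik}$, $\mu=0$.

**Lemma 7.** Under (C), uniformly over deterministic admissible vectors and $\sqrt\ell\le t\le3\sqrt\ell$,
$$P(R_i(\theta',\mu)>t)=\bar F(t)\Big\{1+\frac{(1-3s)^2\gamma_it^6}{72n}+O\Big(\frac{\ell^{5/2}}n\Big)\Big\}+O(n^{-9/4}).\tag{9}$$
Without (C), for $s=0$ and the same $t$,
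$$P(R_i^0>t)=\bar F(t)\{1+O(\ell^{3/2}/\sqrt n)\}+O(n^{-9/4}).\tag{10}$$

*Proof.* We use the Fourier method for Edgeworth expansions [BR], arranged so that the covariance of $M_i$ may be singular. Drop the index $i$. Write $\doteq$ for equality up to $O(\ell^Cn^{-5/2})$.

**Step 1: smoothing.** By (1), shifting $t$ by $O(\ell^{3/2}/n)$ does not affect (9). By (7) and (8), we may therefore renormalize $\theta'$ so that $Y=n^{-1/2}\sum w_k\theta_k'$ has covariance exactly $I$.

Let $\mathsf g_1,\mathsf g_2$ be independent standard Gaussian vectors in $\mathbb R^p$ and in the space of symmetric matrices. For a large constant $A$, put
$$Y^*=Y+\mu+n^{-2}\mathsf g_1,\qquad V=\sqrt n\,M+Ah\,\mathsf g_2,\qquad R^*=|(I+sV/\sqrt n)^{-1/2}Y^*|,$$
with $R^*=\infty$ unless the matrix is positive definite. With probability $1-O(n^{-3})$,
$$|Y^*|+|V|\le C\sqrt\ell,\qquad |R^*-R|\le C\ell^{3/2}/n.$$
So it suffices to treat $R^*$ for $t\asymp\sqrt\ell$. Rosenthal's inequality gives $E|V|^8\le C$.

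Let $\varphi(u,\omega)$ be the characteristic function of $(Y^*,V)$. We claim that
$$\int_{|u|>\ell}\int|\varphi(u,\omega)|\,d\omega\,du=O(n^{-4}).\tag{11}$$
The laws allowed for $w_k$ with $k\in J_i$ form a weakly compact set on which moments of order at most four are continuous. None is supported on two or fewer points. Hence $\operatorname{Var}(xw_k+yw_k^2)\ge c(x^2+y^2)$. It follows that, for some $c_0>0$,
$$|Ee^{\mathrm i(xw_k+yw_k^2)}|\le1-c\min(x^2,1)\qquad(x\in\mathbb R,\ |y|\le c_0).$$
Indeed, for small $x$ this is Taylor's formula. For $|x|$ bounded below, use (C), the inequality $1-|f(2x)|^2\le4(1-|f(x)|^2)$ for characteristic functions, and the fact that $y$ changes the expectation by $O(|y|)$.

Multiply over $k\in J_i$ and use the matrix bound in (C). For $|\omega|\le c_1\sqrt n$ this gives
$$|\varphi(u,\omega)|\le\exp\{-c\min(|u|^2,n)-|u|^2/(2n^4)\}.$$
For $|\omega|>c_1\sqrt n$, use $|\varphi|\le\exp\{-A^2h^2|\omega|^2/2-|u|^2/(2n^4)\}$. Taking $A$ large proves (11).

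**Step 2: expansion in the denominator.** Let $t\le\ell$. For a small symmetric matrix $m$, put
$$\mathcal D(m)=(I+m)^{1/2}\{z:|z|\le t\},\qquad \Phi_u(m)=\int_{\mathcal D(m)}e^{-\mathrm iu^\top y}dy.$$
Apply Fourier inversion to the density of $(Y^*,V)$, and discard $|u|>\ell$ by (11). Then integrate over $\{|v|\le\ell,\ y\in\mathcal D(sv/\sqrt n)\}$, which has volume $O(\ell^C)$. We obtain
$$P(R^*\le t)\doteq(2\pi)^{-p}\int_{|u|\le\ell}E\big[e^{\mathrm iu^\top Y^*}\Phi_u(sV/\sqrt n)1\{|V|\le\ell\}\big]du.$$
The derivatives of $\Phi_u$ of order at most five are $O(\ell^C)$. Expand $\Phi_u$ to order four. Then remove the indicator by Hölder's inequality, using $E|V|^8\le C$ and $P(|V|>\ell)=O(n^{-3})$. With multi-indices $\alpha$,
$$P(R^*\le t)\doteq\sum_{|\alpha|\le4}\frac{(s/\sqrt n)^{|\alpha|}}{\alpha!\,(2\pi)^p}\int_{|u|\le\ell}\partial^\alpha\Phi_u(0)\,E[e^{\mathrm iu^\top Y^*}V^\alpha]\,du.\tag{12}$$

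**Step 3: cumulants.** Put $\nu=\sqrt n\mu=O(\sqrt\ell)$ and
$$\mathcal K(y)=\frac1n\sum_kEw_k^3\,(y^\top\theta_k')\theta_k\theta_k^\top,\qquad\psi^*(y)=\frac1n\sum_kEw_k^3\,(y^\top\theta_k')^3.$$
The pairs $(w_k,w_k^2)$ have bounded seventh moments. For $|u|\le\ell$ and $|\omega|\le1$, Taylor's formula gives
$$\log\varphi\doteq-\frac{|u|^2}2+\langle\mathrm i\omega,\mathcal K(\mathrm iu)\rangle-\frac12\operatorname{Var}\langle\omega,V\rangle+\frac{\mathrm iu^\top\nu}{\sqrt n}+\sum_{j=1}^4\frac{\chi_{j+2}(\mathrm iu,\mathrm i\omega)}{n^{j/2}}.$$
This also holds after up to four differentiations in $\omega$. Here $\chi_r$ is a homogeneous polynomial of degree $r$ with bounded coefficients, and $\chi_3(y,0)=\psi^*(y)/6$. Exponentiating and differentiating at $\omega=0$,
$$E[e^{\mathrm iu^\top Y^*}V^\alpha]\doteq e^{-|u|^2/2}\sum_{j=0}^4n^{-j/2}P_{\alpha j}(\mathrm iu,\nu).$$
The polynomials $P_{\alpha j}(y,\nu)$ have bounded coefficients and two further properties.

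* Their parity in $y$ is that of $|\alpha|+j$. This is because the expansion of $\log\varphi$ is invariant under a simultaneous sign change of $u$, $\omega$ and $n^{-1/2}$.
* Their total degree in $(y,\nu)$ is at most $|\alpha|+3j$, and the part of that degree is $\mathcal K(y)^\alpha(\psi^*(y)/6)^j/j!$. Indeed, apart from $-|u|^2/2$, a monomial of $\log\varphi$ with $a$ factors $\omega$ and $j$ factors $n^{-1/2}$ has degree at most $a+3j$ in $(u,\nu)$. Equality holds only for the $\mathcal K$ and $\psi^*$ terms.

Insert this in (12) and extend the integrals to $\mathbb R^p$, at negligible cost. Fourier inversion turns $(\mathrm iu)^ae^{-|u|^2/2}$ into $\mathrm{He}_a(y)\phi(y)$, where $\mathrm{He}_a$ is a Hermite polynomial and $\phi$ is the standard normal density. This preserves parity and the top-degree part.

For any polynomial $P$,
$$\int_{\mathcal D(m)}P\phi=\int_{|z|\le t}\det(I+m)^{1/2}\,P\big((I+m)^{1/2}z\big)\,e^{-z^\top mz/2}\phi(z)\,dz.$$
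Each derivative in $m$ preserves parity in $z$. It raises the degree by two if it falls on $e^{-z^\top mz/2}$, and otherwise does not raise it. Collecting the terms with $|\alpha|+j=r$ gives
$$P(R^*\le t)\doteq\int_{|z|\le t}\sum_{r=0}^4n^{-r/2}Q_r(z,\nu)\,\phi(z)\,dz.\tag{13}$$
The polynomials $Q_r$ do not depend on $t$ and have bounded coefficients, and $Q_0=1$. Each $Q_r$ has the parity of $r$ in $z$ and total degree at most $3r$. Its part of degree $3r$ is
$$\frac1{r!}\Big(\frac{\psi^*(z)}6-\frac s2z^\top\mathcal K(z)z\Big)^r.$$

**Step 4: the tail.** Since $P(R^*>\ell)=O(n^{-3})$, subtracting (13) from its version at $t=\ell$ gives the same formula for $P(R^*>t)$, with the integral over $|z|>t$. The terms $r=1,3$ vanish by symmetry.

Take $t\asymp\sqrt\ell$ and use $\int_{|z|>t}|z|^k\phi=t^k\bar F(t)(1+O(t^{-2}))$. The term $r=4$ is $O(\bar F(t)\ell^6/n^2)$. The terms of degree at most five in $Q_2$ contribute $O(\bar F(t)\ell^{5/2}/n)$.

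Both $\psi^*(z)$ and $z^\top\mathcal K(z)z$ equal $\psi_i(z)+O(h|z|^3)$. So the degree-six part of $Q_2$ is $(1-3s)^2\psi_i(z)^2/72+O(h|z|^6)$. Integrating in polar coordinates proves (9).

For (10), omit $V$ and take $Y^*=(Y+Ah\mathsf g_1)/\sqrt{1+A^2h^2}$. Bounded third moments give $|\varphi(u)|\le e^{-c|u|^2}$ for $|u|\le c_1\sqrt n$. The Gaussian factor handles larger $u$, so the analogue of (11) holds without (C). Steps 2–4 then apply with $\alpha=0$. Finally, $|Y^*-Y|\le C\ell/\sqrt n$ with probability $1-O(n^{-3})$, and (1) gives (10). ∎

### 5.2 Reducing the embedding error to one-row statistics

**Lemma 8.** For each $i$ there are admissible vectors $(\theta'_{i\cdot},\mu_i)$, depending only on $W_i$, with the following property. Put $R_i=R_i(\theta'_{i\cdot},\mu_i)$. On an event $\mathcal G$ of probability $1-O(n^{-2})$, for all $i$:

* $T_i$ (if $s=0$) or $\hat T_i$ (if $s=1$) equals $R_i+O(\ell^{3/2}/n)$;
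* $|R_i-R_i^0|\le Ch$ and $R_i^0\le C\sqrt\ell$;
* (7) holds and $\max_k|w_{ik}|\le n^{1/4}$.

*Proof.* We apply (7) and (8) a bounded number of times per row, and remove the exceptional events to form $\mathcal G$.

By Markov's inequality, $\max|w_{ij}|\le n^{1/4}$ with probability $1-O(n^{-2})$. Truncation and Bandeira–van Handel then give $\|W\|\le C\sqrt n$, and (8) gives $g\le C\sqrt\ell$. So Lemma 5 applies with $\eta\le Ch$.

**Powers of $W$.** We claim that
$$|a_i^\top W_i^{j-1}X_+|+|e_i^\top W^jX_+|\le Cn^{j/2}\sqrt\ell\qquad(j=1,2,3).\tag{14}$$
The case $j=1$ is (8). Since $W=W_i+e_ia_i^\top+a_ie_i^\top$,
$$e_i^\top W^2=a_i^\top W_i+|a_i|^2e_i^\top,\qquad e_i^\top W^3=a_i^\top W_i^2+(a_i^\top W_ia_i)e_i^\top+|a_i|^2a_i^\top.\tag{15}$$
For $k\ne i$, row $k$ of $(W-W_i)X_+$ is $O(n^{1/4})$. Row $k$ of $(W^2-W_i^2)X_+$ is $w_{ik}a_i^\top X_++(a_k^\top a_i)x_i^{+\top}=O(n)$.

Hence, for $j=1,2$, case $j$ of (14) implies that the entries of $W_i^jX_+$ are $O(n^{j/2}\sqrt\ell)$. Its columns have norm $O(n^{(j+1)/2})$ and are independent of $a_i$. Now (8) and (15) give case $j+1$.

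**The numerator.** Multiply $Z=(WX+WZ-X_+K)(n\tilde S)^{-1}$ first by $e_i^\top W^2$ and then by $e_i^\top W$. By (14) and Lemma 5(b),
$$|e_i^\top W^2Z|\le C\sqrt{n\ell},\qquad e_i^\top WZ=e_i^\top W^2X(nS)^{-1}+O(\ell/\sqrt n).$$
Both $X_+^\top(W-W_i)X_+$ and $(W-W_i)X_+$ are $O(\sqrt{n\ell})$, so $G(W)-G(W_i)=O(h)$. Lemma 5(d) gives $K=\mathcal L(G(W_i))+O(\ell/\sqrt n)$. Define
$$\theta'_{ik}=\Sigma_i^{-1/2}(x_k+y_{ik}),\qquad\mu_i=n^{-1/2}\Sigma_i^{-1/2}\big\{E|a_i|^2\,(nS)^{-1}x_i-\mathcal L(G(W_i))^\top x_i^+\big\}.$$
These depend only on $W_i$. Lemma 5(a), (15) and (7) yield
$$\sqrt n\,\Sigma_i^{-1/2}\tilde Sz_i=n^{-1/2}\sum_kw_{ik}\theta'_{ik}+\mu_i+O(\ell/n).\tag{16}$$
The preceding bounds show that $\mu_i$, $y_{ik}$, $z_i$ and $n^{-1/2}\sum_kw_{ik}y_{ik}$ are all $O(h)$. This gives the stated bounds on $R_i-R_i^0$ and $R_i^0$. Replacing $\tilde S$ by $S$ in (16) costs $O(\ell/n)$, which proves the claim for $T_i$.

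**Admissibility.** Let $b$ depend only on $a_i$, with $|b|^2\le Cn$. Then (8), with $B_0=Cn$, gives
$$\frac1n\sum_kb_ky_{ik}=\frac{S^{-1}}{n^2}\sum_{\substack{k<l\\k,l\ne i}}w_{kl}(b_kx_l+b_lx_k)=O(\sqrt\ell/n).\tag{17}$$
Taking $b_k$ to be the coordinates of $Ew_{ik}^2\,x_k$ shows that $(\theta'_{i\cdot},\mu_i)$ is admissible on $\mathcal G$. Whenever it is not admissible, reset it to $(\theta_{i\cdot},0)$. This rule depends only on $W_i$.

**The denominator.** By (16) and (4), $z_k=y_{ik}+O((|w_{ik}|+\sqrt\ell)/n)$ for $k\ne i$. By (2) and (7),
$$\tilde\Sigma_i=\frac1n\sum_k\Big\{w_{ik}^2x_kx_k^\top+w_{ik}^2(x_kz_k^\top+z_kx_k^\top)+2w_{ik}\big[(x_i-x_k)^\top(z_i-z_k)\big]x_kx_k^\top\Big\}+O(h^2).$$
Replacing $z_k$ by $y_{ik}$ costs $O(\sqrt\ell/n)$, by (7). The resulting terms in $y_{ik}$ are $O(\sqrt\ell/n)$, by (17) and (7). The coefficient of $z_i$ is $O(h)$ by (8), so that term is $O(h^2)$. Therefore
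$$\Sigma_i^{-1/2}\tilde\Sigma_i\Sigma_i^{-1/2}=I+M_i+O(\ell/n).$$
Together with (16), this proves the claim for $\hat T_i$. ∎

### 5.3 From rows to the maximum

We regularize $R_i^0$ so that Lemma 6 applies. Define $L_i$ as $R_i^0$ with three modifications:

1. replace each $w_{ik}$ by $w_{ik}1\{|w_{ik}|\le n^{1/4}\}$;
2. project the resulting $M_i$ onto the Frobenius ball of radius $1/2$;
3. cap the final value at $\ell$.

Then $L_i$ depends only on row $i$, equals $R_i^0$ on $\mathcal G$, and satisfies $P(L_i\ne R_i^0)=O(n^{-3})$. So Lemma 7 holds for $L_i$.

The capped function is $C$-Lipschitz in the numerator and $C\ell$-Lipschitz in $M_i$. Hence, always,
$$|L_i-L_i^j|\le C\min(|w_{ij}|,n^{1/4})/\sqrt n.$$

For part (a), take $s=0$ and $\delta_*=\ell/\sqrt n$. For part (b), take $\delta_*=h$. For $t$ in the window, Lemma 7 and (1) give
$$P(|L_i-t|\le\delta)\le C(1+\lambda)\sqrt\ell\,\delta/n\qquad(\delta_*\le\delta\le1/\ell).$$
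The variable $L_i^j$ is independent of $w_{ij}$, and $P(|w_{ij}|\le C)\ge1/2$. Thus
$$P(|L_i^j-t|\le\delta)\le2P(|L_i-t|\le\delta+C/\sqrt n).$$
For a large constant $C_1$, Lemma 6 therefore applies with
$$d(x)=C_1\Big(\delta_*+\frac{\min(|x|,n^{1/4})}{\sqrt n}\Big),\qquad A=\frac{C(1+\lambda)\sqrt\ell}n,\qquad\pi_0=\frac\lambda{2n},$$
and $\delta_0=C_1\delta_*$, $\delta_1=2C_1n^{-1/4}$. Since $(1+\lambda)^2e^{-\lambda/5}$ is bounded,
$$\sum_{i\ne j}P(\mathcal B_{ij})+\Big|P(\max_iL_i\le t)-\prod_iP(L_i\le t)\Big|\le C\ell\delta_*^2.\tag{18}$$

**Part (a).** By (10) and $F(t)^n\le e^{-\lambda}$, the product in (18) is $F(t)^n+O(\ell^{3/2}/\sqrt n)$. By Lemma 8 and $\|M_i\|\le Ch$, both $T$ and $\hat T$ equal $\max_iL_i+O(\ell/\sqrt n)$ on $\mathcal G$. This proves (a).

**Part (b).** Now the right side of (18) is $C\ell^2/n$. It remains to pass from $L_i$ to $R_i$. The pathwise bound $|R_i-L_i|\le Ch$ is too weak for this, so we use a cancellation in conditional expectation. Put
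$$\Delta_i=1\{R_i\le t\}-1\{L_i\le t\},$$
$$\Pi_i=\prod_{k<i}1\{R_k\le t\}\prod_{k>i}1\{L_k\le t\},\qquad\Pi_i'=\prod_{k\ne i}1\{L_k^i\le t\}.$$
Telescoping gives
$$P(\max_iR_i\le t)-P(\max_iL_i\le t)=\sum_iE[\Delta_i\Pi_i].$$

Suppose that $\mathcal G$ holds and $\Delta_i(\Pi_i-\Pi_i')\ne0$. Then:

* for some $j\ne i$ the $j$th factors of the two products differ, so $|L_j^i-t|\le d(w_{ij})$;
* since $\Delta_i\ne0$, we have $|L_i-t|\le Ch$, so $|L_i^j-t|\le d(w_{ij})$;
* one of the products equals $1$, so $L_k\le t+\delta_1$ for all $k\ne i$.

Thus $\mathcal B_{ij}$ occurs. By (18),
$$\sum_iE|\Delta_i(\Pi_i-\Pi_i')|\le\sum_{i\ne j}P(\mathcal B_{ij})+nP(\mathcal G^c)\le C\ell^2/n.$$

The product $\Pi_i'$ depends only on $W_i$, and Finner's inequality gives $E\Pi_i'\le e^{-\lambda/5}$. Conditionally on $W_i$, formula (9) applies to both $R_i$ and $L_i$, with the same main term. Therefore
$$\sum_i|E[\Delta_i\Pi_i']|\le Cne^{-\lambda/5}\big(\bar F(t)\ell^{5/2}/n+n^{-9/4}\big)\le C\ell^{5/2}/n.$$
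Combine these bounds with (18), and insert (9) into the product:
$$P(\max_iR_i\le t)=F(t)^n-\frac{(1-3s)^2\bar\gamma}{72}\,\frac{t^6}n\,\lambda F(t)^n+O(\ell^{5/2}/n).$$
By (1), $t^2=2\ell+O(\log\ell+|\log\lambda|)$. Also $\lambda F^n=-F^n\log(F^n)+O(1/n)$. Hence
$$t^6\lambda F(t)^n=-8\ell^3F(t)^n\log\big(F(t)^n\big)+O(\ell^2\log\ell).$$
This is the claimed expansion for $\max_iR_i$, with coefficient $(1-3s)^2\bar\gamma/9$.

By Lemma 8, passing to $T$ or $\hat T$ shifts the threshold by $O(\ell^{3/2}/n)$, outside an event of probability $O(n^{-2})$. This changes the expansion by $O(\ell^2/n)$. Finally, $\max_{0<u<1}|u\log u|=1/e$ gives the formulas for $\rho$. ∎
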